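\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TN}{\mathrm{T}_N}
\newcommand{\Od}{Od(\Pi_N)}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\con}{\mathrm{con}}

\title{A short proof of Arai's bound for $\Pi_N$-reflecting ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Arai's theorem that the system $\Od$ of ordinal diagrams bounds the $\Pi_2^\Omega$ theorems of the theory $\TN$ of $\Pi_N$-reflecting ordinals. The proof uses operator controlled derivations over the diagrams themselves. A single lemma removes the reflection inferences at a given diagram, whatever their level.
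\end{abstract}

\section{Prelude}\label{sec:prelude}

Fix an integer $N\geq4$. In \cite{III} T.~Arai analysed a theory $\TN$ of $\Pi_N$-reflecting ordinals by rewriting finite proof figures. We prove his main theorem by a short infinitary argument.

The theory has a constant $\Omega$, intended to denote $\omega_1^{CK}$. We write $A^\alpha$ for the formula $A$ with its unbounded quantifiers bounded by $\alpha$.

\begin{definition}
The \emph{$\Pi_2^\Omega$-ordinal} $|T|$ of a theory $T$ of ordinals is the least $\alpha$ such that $A^\alpha$ is true for every $\Pi_2$ sentence $A$ with $T\vdash A^\Omega$.
\end{definition}

The bound is expressed in the notation system $\Od$ of \cite{WFII}. A diagram below $\Omega$ stands for the order type of its predecessors.

\begin{theorem}[{\cite[Theorem 1.1]{III}}]\label{th:main}
Let $A$ be a $\Pi_2$ sentence with $\TN\vdash A^\Omega$. Then $A^\alpha$ is true for some $\alpha\in\Od|\Omega$, and indeed for cofinally many.
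\end{theorem}

Since $\Pi_2$ sentences persist to limits, $|\TN|$ is at most the order type of $\Od|\Omega$. As in \cite{III}, the lower bound of \cite{WFII} and the translation between theories of sets and of ordinals in \cite{I} then give the following. We do not reprove those two results.

\begin{theorem}[{\cite[Theorem 1.2]{III}}]
Both $|\TN|$ and the $\Pi_2^\Omega$-ordinal of the set theory $\mathrm{KP}\Pi_N$ equal the order type of $\Od|\Omega$.
\end{theorem}

Infinitary analyses of reflection were given by Rathjen \cite{Rathjen} for $\Pi_3$, by Duchhardt \cite{Duchhardt} for $\Pi_4$, and by Pohlers and Stegert \cite{PS} in general. The simplest one known to us is Arai's \cite{Simplified}. It defines Skolem hulls, Mahlo classes and collapsing functions simultaneously from an indescribable cardinal. It then needs definability estimates for the classes, a calculus of normal forms for their indices, and a comparison theorem for irreducible vectors. Its bound is stated in another notation system, so Theorem~\ref{th:main} would follow from it only after a comparison with $\Od$.

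The proof below needs none of this, and it has no counterpart of the chains, knots, ropes and provisos of \cite{III}. About $\Od$ we quote its definition, four elementary properties of its order, and the wellfoundedness of its countable part. We use no lemma of \cite{III}. Unlike the proof given there, ours is not finitary.

Several ingredients are borrowed. The calculus and the double induction of Lemma~\ref{lem:elim} follow Buchholz \cite{Buchholz}. Trading reflection for iterated reflection of the next lower level goes back to \cite{Rathjen}, and case {\bf M4.1} below is the argument of \cite{Conservation,Simplified} and \cite[Section 3]{Mahlo}. The reading of diagrams as descriptions of Mahlo classes is in \cite{Iterating,WFII}, and our hulls are modelled on the sets $\mathcal C^\alpha(X)$ of \cite{WFII}. From \cite{III} come the use of $d_{\kappa^+}$ to record heights and the device of adding a bound for the parameters to the body of a diagram. What we add is the notion of a name, which makes the Mahlo classes unnecessary, and the resulting uniform Main Lemma~\ref{mlem}.

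Section~\ref{sec:preview} sketches the argument. Section~\ref{sec:theory} recalls $\TN$. Section~\ref{sec:od} recalls $\Od$ and introduces hulls and names. Section~\ref{sec:calculus} sets up the infinitary system and derives Theorem~\ref{th:main} from the Main Lemma, which is proved in Section~\ref{sec:proof}.

\medskip\noindent
{\bf General conventions.} For a set $Y$ of diagrams, $Y|\alpha=\{\xi\in Y:\xi<\alpha\}$. The relations $Y<\alpha$ and $Y\leq\alpha$ are meant for all elements of $Y$, and $\max\emptyset=0$. IH, MIH and SIH refer to the induction hypothesis, the main one and the subsidiary one.

\section{A preview of the elimination}\label{sec:preview}

This section is informal and is not used later. Suppose that a set $\Gamma$ of $\Sigma_{k-1}$ sentences over $\rho$ is derived with height $a$. We look for a class $X_a$ of ordinals $\kappa<\rho$ such that the derivation can be read over $\kappa$ in place of $\rho$.

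Let the last inference reflect a $\Pi_k$ sentence $A$ onto a class $M$. Its premises, of height $a_0<a$, are $\Gamma,A$ and $\Gamma,\neg A^\tau$ for $\tau\in M$. Take $\tau\in X_{a_0}\cap M$ below $\kappa$. Reading the first premise over $\tau$ and the second over $\kappa$, and cutting $A^\tau$, we obtain $\Gamma^\kappa,\Gamma^\tau$. The negations of the members of $\Gamma$ are $\Pi_{k-1}$. So $\Gamma^\kappa$ follows if $\kappa$ is $\Pi_{k-1}$-reflecting on $X_{a_0}\cap M$. For $k=2$ one such $\tau$ is enough.

We describe $M$ by a finite sequence of pairs, its \emph{name}. A name of $X_{a_0}\cap M$ is obtained by prefixing one pair, which records $a_0$. A name is essentially the $Q$ part of a diagram, so the single $\tau$ needed for $k=2$ can be written down.

Two more points keep the bookkeeping small. First, a derivation of cut rank $c$ may use only collapsing functions $d_\sigma$ with $\sigma>c$. When $\rho$ is treated, all witnesses below $\rho$ are then automatically below $\kappa$. Second, we never count levels. Each step replaces $\rho$ by a smaller diagram, and induction on the cut rank does the rest.

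\section{The theory $\TN$}\label{sec:theory}

The language $\cL_0$ has $=,<,0,1$ and symbols for ordinal sum, difference, product, quotient, remainder, maximum, G\"odel pairing and its projections. The language $\cL_1$ adds predicates $R^\cA(a,b)$ and $R^\cA_<(a,x,y)$ for each bounded formula $\cA(X,a,b)$ of $\cL_0\cup\{X\}$, with $X$ binary. The theory $\TN$ is formulated in $\cL_1\cup\{\Omega\}$, with bounded quantifiers as primitives. Its axioms are as follows; see \cite{I,III,Sneak}.

\begin{description}
\item[(T1)] Equality axioms, and quantifier-free axioms for $\cL_0$ and for the closure of $\Omega$ under its functions. We use only that they are true of the ordinals when $\Omega$ is an epsilon number.
\item[(T2)] $R^\cA(a,b)\leftrightarrow\cA(R^\cA_{<a},a,b)$ and $R^\cA_<(a,x,y)\leftrightarrow x<a\wedge R^\cA(x,y)$. Here $R^\cA_{<a}$ is the relation $R^\cA_<(a,\cdot,\cdot)$.
\item[(T3)] Transfinite induction for all formulae.
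\item[(T4)] $A(u)\to\exists z(u<z\wedge A^z(u))$, for $A\equiv\forall x_N\exists x_{N-1}\cdots Qx_1B$ with $B$ bounded.
\item[(T5)] $u<\Omega\wedge A^\Omega(u)\to\exists z(u<z<\Omega\wedge A^z(u))$, for $A\equiv\forall x\exists yB(x,y,u)$ with $B$ a bounded $\cL_1$-formula in the variables shown.
\end{description}

In \cite{III} the schemata are written as rules of a Tait calculus, which follow from the axioms by cuts. The sentence $A$ of Theorem~\ref{th:main} is an $\cL_1$-sentence.

The functions of $\cL_0$ are computed from Cantor normal forms, with the epsilon numbers in the arguments treated as atoms. So their values have no new strongly critical components, and every epsilon number is closed under them.

\section{The system $\Od$, hulls and names}\label{sec:od}

\subsection{The diagrams}

We recall the definition from \cite{WFII}; see also \cite[Section 4]{III}. Diagrams are linearly ordered terms in normal form. They are built from $0,\Omega,\pi$ by $+$, the Veblen function $\varphi$, the successor $\kappa\mapsto\kappa^+$, and collapsing terms $d^q_\sigma\beta$. Each diagram lies below some $\omega_n$, where $\omega_0=\pi+1$ and $\omega_{n+1}=\omega^{\omega_n}$.

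Let $\cD^Q$ be the set of collapsing terms with $q\neq\emptyset$. Their subscripts lie in $\cD^Q\cup\{\pi\}$. Let $SR$ consist of $\Omega$ and the iterated successors of elements of $\cD^Q$. The subscripts allowed for $q=\emptyset$ are those in $SR\cup\{\pi\}$. The \emph{regular} diagrams form the set $\Reg=SR\cup\cD^Q\cup\{\pi\}$, whose least element is $\Omega$ and whose greatest is $\pi$. The letter $\mu$ ranges over $\Reg$. For any $e$, $e^+$ is the least regular diagram above $e$, or $\infty$ if there is none. Regular diagrams and collapsing terms are strongly critical.

Let $\cD_\tau$ be the set of collapsing terms with subscript $\tau$, and let $\prec$ be the transitive closure of the relation $\alpha\in\cD_\tau$. For $\alpha=d^q_\tau\beta$ put $b(\alpha)=\beta$, the \emph{body}, and $\con(\alpha)=\{\tau,\beta\}\cup q$. Finite sets $K_\mu\alpha$ and diagrams $\cB_\mu(\alpha)$ are defined by recursion. They are $\emptyset$ and $0$ on $0,\Omega,\pi$. On sums, $\varphi$-terms and successors they are the union and the maximum over the arguments, and they extend to finite sets in the same way. For $\alpha=d^q_\tau\beta$,
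\[
K_\mu\alpha=\begin{cases}K_\mu\con(\alpha)&\mu<\tau\\ \{\alpha\}&\alpha\prec\mu\\ K_\mu\tau&\text{otherwise,}\end{cases}
\qquad
\cB_\mu(\alpha)=\begin{cases}\cB_\mu(\con(\alpha))&\mu<\tau\\ \max\{\beta,\cB_\mu(\con(\alpha))\}&\mu=\tau\\ \cB_\mu(\tau)&\mu>\tau.\end{cases}
\]
Put $\cB_{>e}(\alpha)=\max_{\mu>e}\cB_\mu(\alpha)$. Every collapsing term $\rho=d^q_\sigma\beta$ must satisfy
\begin{equation}\label{eq:form}
\cB_{>\sigma}(\con(\rho))<\beta.
\end{equation}
The order is defined on the larger system $Od$ of all terms that obey (\ref{eq:form}). The system $\Od$ imposes further conditions on a nonempty \emph{$Q$ part} $q$.

The list $q$ specifies a set $In(\rho)$ with $N-1\in In(\rho)\subseteq[2,N-1]$. For each $i\in In(\rho)$ it specifies a diagram $pd_i(\rho)$ and a pair $in_i(\rho)=(st_i(\rho),rg_i(\rho))$. For the other $i\in[2,N-1]$ put $pd_i(\rho)=pd_{i+1}(\rho)$ and $in_i(\rho)=in_i(pd_i(\rho))$. The latter may be undefined, as $in_i(\pi)$ is. Let $\prec_i$ be the transitive closure of the relation $pd_i(\rho)=\xi$. It is required that $pd_2(\rho)=\sigma$, and that the following hold for each $i\in In(\rho)$, where $\xi=pd_i(\rho)$ and $(\nu,\kappa)=in_i(\rho)$.

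\begin{description}
\item[(Q0)] $\sigma\preceq\xi\in\cD^Q\cup\{\pi\}$ and $\sigma\preceq\kappa$. If $i<N-1$, then $\kappa\in\Reg|\pi$ and $\nu<\kappa^+$. If $i=N-1$, then $\kappa=\pi$; moreover $\nu\leq\beta$ when $\sigma=\pi$, and $\xi\neq\pi$ when $\sigma\neq\pi$.
\item[(Q1)] $\xi\preceq_i\kappa$. If $i<N-1$, then $\kappa\preceq_ipd_{i+1}(\rho)\neq\xi$ and $in_i(\kappa)=in_i(pd_{i+1}(\rho))$.
\item[(Q2)] One of the following holds.
\begin{description}
\item[(a)] $\kappa=\xi$, and $\cB_{>\kappa}(\nu)<b(\eta)$ for the $\eta$ with $\rho\preceq\eta\in\cD_\kappa$.
\item[(b)] $\kappa=rg_i(\xi)$ and $\nu<st_i(\xi)$.
\item[(c)] $rg_i(\xi)\prec_i\kappa$, and $rg_i(\tau)\preceq_i\kappa$ whenever $rg_i(\xi)\preceq_i\tau\prec_i\kappa$. Also there is a least $\eta$ with $\xi\prec_i\eta\prec_i\kappa$ and $rg_i(\eta)=\kappa$, and $\nu<st_i(\eta)$.
\end{description}
\item[(Q3)] $K_\mu\nu<\rho$ for all $\mu\leq\kappa$.
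\end{description}

We quote the following facts. The first four hold in $Od$.
\begin{description}
\item[(O1)] $K_\mu\alpha\leq\alpha$. If $\alpha\prec\mu$, then $\alpha<\mu$.
\item[(O2)] If $\alpha<\mu$ and $K_\mu\alpha<\beta\prec\mu$, then $\alpha<\beta$.
\item[(O3)] If $\alpha\leq\beta<\mu$, then $\cB_\mu(\alpha)\leq\cB_\mu(\beta)$.
\item[(O4)] Let $\alpha,\beta\in\cD_\mu$. Then $K_\mu\con(\alpha)<\alpha$. If $K_\mu\con(\alpha)<\beta$ and $b(\alpha)<b(\beta)$, then $\alpha<\beta$.
\item[(O5)] $\Od|\Omega$ is well ordered.
\end{description}
Facts (O1)--(O3) are in \cite[Lemmata 2.2 and 2.3]{WFII}. Fact (O4) comes from the clause that defines the order on $\cD_\mu$ in \cite{OdMahlo,WFI}; cf.\ \cite[8.1.1]{Sneak}. Fact (O5) is proved in \cite{WFII} and is used in \cite{III} as well.

\begin{lemma}\label{lem:mono}
Let $\sigma\in SR$. If $\cB_\mu(\{\sigma,\alpha\})<\alpha$ for all $\mu\geq\sigma$, then $d_\sigma\alpha$ is a diagram, and it exceeds every $\xi<\sigma$ with $\cB_\sigma(\xi)<\alpha$. The map $d_\sigma$ is strictly increasing on such $\alpha$.
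\end{lemma}
\begin{proof}
Condition (\ref{eq:form}) holds and $\cB_\sigma(d_\sigma\alpha)=\alpha$. Apply (O3).
\end{proof}

\subsection{Hulls}

Fix $\Lambda=\omega_n$ with $n\geq1$; it will be chosen at the end of Section~\ref{sec:calculus}. Put
\[
O=\{\alpha\in\Od:\cB_\mu(\alpha)<\Lambda\text{ for all }\mu\}.
\]
By Lemma~\ref{lem:mono}, $\alpha\mapsto d_\Omega(\Lambda+\alpha)$ embeds $O$ in $\Od|\Omega$. So $O$ is well ordered. By (O3), $O|\Omega$ is an initial segment of $\Od$.

The set $O$ is closed under $+$, $\varphi$ and normal form components. Hence its order isomorphism with an ordinal preserves $+$ and $\varphi$. We identify $O|\pi$ with its order type, so that the symbols of $\cL_1$ have their usual meaning on it. Below, $\Theta$ and $\Xi$ are finite subsets of $O$.

\begin{definition}
For $c\in O$ and $\gamma\in O|\Lambda$, the \emph{hull} $\cH^c_\gamma(\Theta)$ is the set of $\alpha\in O$ such that
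\[
\cB_\mu(\alpha)\leq\max\{\gamma,\cB_\mu(\Theta)\}\ \text{ for all }\mu,
\qquad
K_\mu\alpha\subseteq K_\mu\Theta\ \text{ for all }\mu\leq c.
\]
\end{definition}

A hull $\cH^c_\gamma(\Theta)$ includes $\Theta\cup\{0,\Omega,\pi\}$. It is closed under $+$, $\varphi$, successors of elements of $\cD^Q$, and normal form components. So it is closed under the functions of $\cL_0$ and under passing from $\alpha<\pi$ to the next epsilon number. If $c'\leq c$, $\gamma\leq\gamma'$ and $\Theta\subseteq\cH^{c'}_{\gamma'}(\Theta')$, then $\cH^c_\gamma(\Theta)\subseteq\cH^{c'}_{\gamma'}(\Theta')$. We use these facts without comment.

\begin{lemma}\label{lem:hull}
Let $H=\cH^c_\gamma(\Theta)$.
\begin{enumerate}
\item\label{h:d} If $\alpha=d^q_\sigma\beta\in\Od$, $\sigma>c$, $\beta\leq\gamma$ and $\con(\alpha)\subseteq H$, then $\alpha\in H$.
\item\label{h:anc} If $c\leq\rho\in H$ and $\rho\prec\sigma$, then $\sigma\in H$.
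\item\label{h:bd} If $\Theta<\kappa\prec\rho\leq c$, then $H|\rho<\kappa$.
\item\label{h:B} Let $\cB_{>e}(\Theta)\leq\gamma$. Then $\cB_{>e}(\alpha)\leq\gamma$ if $\alpha\in H$, and also if $\alpha<\delta$ for some $\delta\in H|e^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{h:d} is read off the recursions for $K_\mu$ and $\cB_\mu$. So is part \ref{h:anc}: for $\rho\in\cD_\sigma$ we have $\cB_\mu(\sigma)\leq\cB_\mu(\rho)$ for all $\mu$, and $K_\mu\sigma\subseteq K_\mu\rho$ for $\mu<\sigma$. For part \ref{h:bd}, let $\alpha\in H|\rho$. Then $K_\rho\alpha\subseteq K_\rho\Theta<\kappa$ by (O1), so $\alpha<\kappa$ by (O2). Part \ref{h:B} follows from the definition and (O3).
\end{proof}

\subsection{Names}

For $2\leq i<N$ and $\rho\in\cD^Q\cup\{\pi\}$, define the \emph{$i$-th stack} of $\rho$ by
\[
S_i(\rho)=\{in_i(\rho)\}\cup S_i(rg_i(\rho))
\]
if $in_i(\rho)$ is defined, and by $S_i(\rho)=\emptyset$ if not. It depends only on $in_i(\rho)$.

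\begin{lemma}\label{lem:stack}
\begin{enumerate}
\item\label{s:nest} If $in_i(\rho)$ is defined, then $\rho\prec_irg_i(\rho)$, and $rg_i(\tau)\preceq_irg_i(\rho)$ whenever $\rho\preceq_i\tau\prec_irg_i(\rho)$.
\item\label{s:keep} If $i<N-1$ and $\kappa\prec_{i+1}\rho$, then $\kappa\prec_i\rho$ and $S_i(\rho)\subseteq S_i(\kappa)$.
\item\label{s:step} If $(\nu',\kappa)\in S_i(\xi)$ and $\nu<\nu'$, then $\xi\prec_i\kappa$, and $\xi,\nu,\kappa$ satisfy {\rm(Q2b)} or {\rm(Q2c)}.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{s:nest}. We use induction on the length of $\rho$. Put $\xi=pd_i(\rho)$ and $\kappa=rg_i(\rho)$. If $\xi=\kappa$, there is nothing to prove. If $rg_i(\xi)=\kappa$, apply IH to $\xi$. Otherwise (Q2c) holds. Then IH covers the $\tau$ with $\xi\preceq_i\tau\prec_irg_i(\xi)$, and (Q2c) covers the rest.

\ref{s:keep}. We may assume $\rho=pd_{i+1}(\kappa)$. If $i\notin In(\kappa)$, then $pd_i(\kappa)=\rho$ and $in_i(\kappa)=in_i(\rho)$. If $i\in In(\kappa)$, then (Q1) gives $\kappa\prec_i\rho$ and $S_i(rg_i(\kappa))=S_i(\rho)$.

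\ref{s:step}. Put $\xi_0=\xi$ and $\xi_{m+1}=rg_i(\xi_m)$, and let $(\nu',\kappa)=in_i(\xi_j)$. By part \ref{s:nest}, $\xi_0\prec_i\cdots\prec_i\xi_{j+1}=\kappa$. If $j=0$, then (Q2b) holds. Let $j>0$. Each $\tau$ with $\xi\preceq_i\tau\prec_i\kappa$ satisfies $\xi_m\preceq_i\tau\prec_i\xi_{m+1}$ for some $m\leq j$, and then $rg_i(\tau)\preceq_i\xi_{m+1}\preceq_i\kappa$. So $rg_i(\tau)=\kappa$ is possible only for $m=j$, and (Q2c) holds with $\eta=\xi_j$.
\end{proof}

By convention $In(\pi)=\emptyset$ and $pd_N(\pi)=\pi$. The symbol $*$ prefixes a pair to a sequence.

\begin{definition}
The empty sequence is the only \emph{$N$-name}, and it is a name for $\pi$. For $2\leq k<N$, a sequence $(\nu,\lambda)*\bt$ is a \emph{$k$-name for} $\sigma\in\cD^Q$ if
\begin{description}
\item[(N1)] $k\notin In(\lambda)$ and $\bt$ is a $(k+1)$-name for $pd_{k+1}(\lambda)$, and
\item[(N2)] $(\nu',\lambda)\in S_k(\sigma)$ for some $\nu'>\nu$.
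\end{description}
The empty sequence also counts as a $2$-name for $\Omega$. The \emph{level} of a diagram that has a name is the greatest $k$ for which it has a $k$-name.

A sequence $(\nu,\lambda)*\bt$ with (N1) and $\nu<\lambda^+$ is called a \emph{fresh sequence} for $\lambda$.
\end{definition}

Let $\bt=((\nu_i,\lambda_i))_{k\leq i<N}$ be a name or a fresh sequence for $\sigma$. We use the following notation.
\begin{itemize}
\item $\nu(\bt)$ is the set of the $\nu_i$.
\item $\beta$ \emph{bounds} $\bt$ if $K_\mu\nu_i\leq\beta$ for all $i$ and all $\mu\leq\lambda_i$.
\item $M(\bt)$ is the set of strongly critical $\tau\in O$ with $in_i(\tau)=(\nu_i,\lambda_i)$ for all $i$. For empty $\bt$ the last condition is void.
\item $d^\bt_\sigma\alpha$ is the collapsing term with $In=[k,N-1]$, $in_i=(\nu_i,\lambda_i)$, $pd_k=\sigma$ and $pd_{i+1}=pd_{i+1}(\lambda_i)$. For $\sigma=\Omega$ it is $d_\Omega\alpha$.
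\end{itemize}

\begin{lemma}\label{lem:exist}
Let $\bt$ be a name for $\sigma\neq\pi$, or a fresh sequence for $\sigma$. Let $\beta$ bound $\bt$, with $0<\beta<\sigma$. Suppose that $\alpha<\Lambda$,
\[
\{\sigma,\alpha,\beta\}\cup\nu(\bt)\subseteq\cH^\sigma_\alpha(\Theta),\qquad\cB_{>\sigma}(\Theta)\leq\alpha,
\]
and that $\nu_{N-1}\leq\alpha$ if $\sigma=\pi$. Then $\tau=d^\bt_\sigma(\alpha+\beta)$ lies in $M(\bt)$, $\beta<\tau$, and $\con(\tau)\subseteq\cH^\sigma_\alpha(\Theta)$.
\end{lemma}
\begin{proof}
Put $\sigma_i=pd_i(\tau)$. The part of $\bt$ from $i$ on is an $i$-name for $\sigma_i$, except for $i=k$ in the fresh case, where $\sigma_k=\lambda_k$. So $\sigma_i\preceq_i\lambda_i$ by Lemma~\ref{lem:stack}.\ref{s:step}. For $i<N-1$ we have $i\notin In(\lambda_i)$, hence $pd_i(\lambda_i)=\sigma_{i+1}$ and $in_i(\lambda_i)=in_i(\sigma_{i+1})$. This proves (Q1) and shows that all $\sigma_i$ and $\lambda_i$ are $\succeq\sigma$.

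The rest of (Q0) is inherited from the pairs in (N2), or is assumed in the fresh case. Note here that $\pi$ has no $(N-1)$-name, so $\sigma_{N-1}=\pi$ only if $\sigma=\pi$.

By Lemma~\ref{lem:hull}.\ref{h:anc}, $\con(\tau)\subseteq\cH^\sigma_\alpha(\Theta)$. So $\cB_{>\sigma}(\con(\tau))\leq\alpha<\alpha+\beta$, which is (\ref{eq:form}). This also gives (Q2a), with $\eta=\tau$, for the first entry of a fresh sequence. For all other entries (Q2) holds by Lemma~\ref{lem:stack}.\ref{s:step}.

Next, $K_\sigma\beta\subseteq K_\sigma(\alpha+\beta)<\tau$ by (O4), so $\beta<\tau$ by (O2). Since $\beta$ bounds $\bt$, (Q3) follows. Finally $\tau\in O$, because $\con(\tau)\subseteq O$ and $\alpha+\beta<\Lambda$. For $\sigma=\Omega$ there are no conditions (Q0)--(Q3) to check.
\end{proof}

\section{The system $\TN^\infty$}\label{sec:calculus}

Sentences may now contain constants from $O|\pi$. They are in negation normal form, and closed terms are replaced by their values. An unbounded quantifier is written $Qx<\pi$. Let $\sk(A)$ be the set of constants in $A$, including $\pi$ if it occurs as a bound.

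Each sentence $A$ is regarded as a disjunction or a conjunction of sentences $A_\iota$ for $\iota<|A|$. The disjunctions are listed here, and their negations are the dual conjunctions.
\begin{itemize}
\item A false $\cL_0$-literal is the empty disjunction.
\item $A_0\vee A_1$ has the two components $A_0,A_1$.
\item $\exists x<\delta\,B(x)$ has the components $B(\iota)$ for $\iota<\delta$.
\item $R^\cA(\alpha,\beta)$ has the single component $\cA(R^\cA_{<\alpha},\alpha,\beta)$.
\item $R^\cA_<(\alpha,\xi,\eta)$ has the single component $R^\cA(\xi,\eta)$ if $\xi<\alpha$, and none otherwise.
\end{itemize}

Let $\ell(A)$ count the connectives and quantifiers of $A$. If $\pi\in\sk(A)$, put $\rk(A)=\pi+\ell(A)$. Otherwise let $\varepsilon(A)$ be the least epsilon number above $\sk(A)$. Atoms $R^\cA(\alpha,\cdot)$ and $R^\cA_<(\alpha,\cdot,\cdot)$ with a constant first argument have weights $2\cdot\alpha+1$ and $2\cdot\alpha$. If the first argument contains a variable, the weight is $\varepsilon(A)$. With $w(A)$ the greatest weight in $A$, put
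\[
\rk(A)=\varepsilon(A)+\omega\cdot w(A)+\ell(A)<\varepsilon(A)\cdot3.
\]

Then $\rk(A_\iota)<\rk(A)=\rk(\neg A)$. For $\pi\in\sk(A)$ this is clear. Otherwise $\varepsilon$ does not increase from $A$ to $A_\iota$. If it stays the same, then either $w$ drops, or $w$ does not increase and $\ell$ drops.

Moreover $\sk(A)\leq\rk(A)$ and $|A|\leq\rk(A)$, and every hull that includes $\sk(A)$ contains $\rk(A)$ and $|A|$. For strongly critical $\rho\leq\pi$, the conditions $\sk(A)<\rho$ and $\rk(A)<\rho$ are equivalent. We then call $A$ \emph{$\rho$-small}.

The classes $\Sigma_k(\rho)$ and $\Pi_k(\rho)$ consist of sentences with a prefix of at most $k$ alternating quantifiers bounded by $\rho$, followed by a formula whose constants are below $\rho$. A prefix of length exactly $k$ must begin with $\exists$ for $\Sigma_k(\rho)$ and with $\forall$ for $\Pi_k(\rho)$. For such a sentence $A$, we obtain $A^\tau$ by changing the bound of the prefix to $\tau$. Thus $A^\tau=A$ if $A$ is $\rho$-small. Sequents $\Gamma,\Delta$ are finite sets of sentences, and $\neg\Delta=\{\neg A:A\in\Delta\}$.

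\begin{definition}
Let $\cH$ be one of the operators $\cH^{c'}_\gamma$. The relation $\cH,\Theta\vdash^a_c\Gamma$ holds if $\sk(\Gamma)\cup\{a\}\subseteq\cH(\Theta)$ and one of the following applies, with $a_0,a_\iota<a$.
\begin{description}
\item[$(\bigvee)$] $A\in\Gamma$ is a disjunction, and $\cH,\Theta\vdash^{a_0}_c\Gamma,A_\iota$ for some $\iota<|A|$ in $\cH(\Theta)$.
\item[$(\bigwedge)$] $A\in\Gamma$ is a conjunction, and $\cH,\Theta\cup\{\iota\}\vdash^{a_\iota}_c\Gamma,A_\iota$ for all $\iota<|A|$.
\item[(cut)] $\rk(C)<c$, $\cH,\Theta\vdash^{a_0}_c\Gamma,C$ and $\cH,\Theta\vdash^{a_0}_c\Gamma,\neg C$.
\item[(rfl)] $\bt$ is a $j$-name for some $\rho\leq c$, and $\Delta\subseteq\Pi_j(\rho)$. Some $\beta<\rho$ bounds $\bt$ and satisfies $\sk(\Delta)|\rho\leq\beta$. Also $\{\rho,\beta,a_0\}\cup\nu(\bt)\subseteq\cH(\Theta)$. The premises are
\begin{align*}
&\cH,\Theta\vdash^{a_0}_c\Gamma,A&&\text{for all }A\in\Delta,\\
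&\cH,\Theta\cup\{\tau\}\vdash^{a_0}_c\Gamma,\neg\Delta^\tau&&\text{for all }\tau\in M(\bt)\text{ with }\beta<\tau<\rho.
\end{align*}
\end{description}
The last inference is called a \emph{$j$-reflection at $\rho$}, with left and right premises.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{b:weak} One may enlarge $a$, $c$, $\Gamma$, $\Theta$ and the operator, provided that the new height and constants lie in the new hull. A parameter that lies in the hull of the remaining ones may be dropped.
\item\label{b:taut} If $\sk(A)\subseteq\cH(\Theta)$, then $\cH,\Theta\vdash^{2\cdot\rk(A)}_0A,\neg A$.
\item\label{b:inv} If $\cH,\Theta\vdash^a_c\Gamma,A$ for a conjunction $A$, then $\cH,\Theta\cup\{\iota\}\vdash^a_c\Gamma,A_\iota$ for all $\iota<|A|$.
\item\label{b:red} If $\rk(C)\leq c$, $\cH,\Theta\vdash^a_c\Gamma,C$ and $\cH,\Theta\vdash^a_c\Gamma,\neg C$, then $\cH,\Theta\vdash^{a+a}_c\Gamma$.
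\item\label{b:true} If $\cH,\Theta\vdash^a_c\Gamma$ with $c<\Omega$, then some member of $\Gamma$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
These are the usual inductions of \cite{Buchholz}. Parts \ref{b:weak} and \ref{b:inv} go by induction on $a$; the rule (rfl) has no principal formula and is simply repeated. Part \ref{b:taut} goes by induction on $\rk(A)$, with one $(\bigvee)$ and one $(\bigwedge)$ at each step.

For part \ref{b:red}, let $C$ be the disjunction. By induction on $a'$, a derivation of $\Gamma,C$ of height $a'$ yields one of $\Gamma$ of height $a+a'$. If $C$ is principal, with witness $\iota\in\cH(\Theta)$, then IH gives $\Gamma,C_\iota$. Parts \ref{b:inv} and \ref{b:weak} give $\Gamma,\neg C_\iota$, and we cut $C_\iota$. Every other inference is repeated.

In part \ref{b:true} no reflection occurs, and the other rules preserve truth.
\end{proof}

\begin{lemma}\label{lem:embed}
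If $\TN$ proves the sentence $A$, then $\cH^\pi_0,\emptyset\vdash^a_\pi A$ for some $a$ that is built from $0$ and $\pi$ by $+$ and exponentiation, and that does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
For each line $\Gamma(\vec x)$ of the finite proof we find $m<\omega$ such that
\[
\cH^\pi_0,\{\vec\alpha\}\vdash^{\pi\cdot2+m}_{\pi+m}\Gamma(\vec\alpha)\qquad\text{for all }\vec\alpha<\pi.
\]
The logical rules translate directly, since values of terms lie in the hull. Instances of (T1) and (T2) follow in finitely many steps from true literals and Lemma~\ref{lem:basic}.\ref{b:taut}.

For (T3) let $G\equiv\exists x(\forall y<x\,F(y)\wedge\neg F(x))$. By induction on $\alpha$, the sequent $G,F(\alpha)$ is derivable with the extra parameter $\alpha$ and height $\pi+\omega\cdot(\alpha+1)+2$. Indeed, IH and $(\bigwedge)$ give $G,\forall y<\alpha\,F(y)$. Combine this with $\neg F(\alpha),F(\alpha)$ by $(\bigwedge)$, and apply $(\bigvee)$ with witness $\alpha$. So $G,\forall xF(x)$ is derivable with height $\pi\cdot2$.

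For an instance of (T4), apply (rfl) at $\pi$ with the empty name, $\Delta=\{A(u)\}$, and $\beta$ the maximum of $u$ and the constants of $A(u)$ below $\pi$. The left premise is a tautology. The right premise for $\tau$ follows from $\neg A^\tau(u),A^\tau(u)$ by taking $z=\tau$. An instance of (T5) is trivial if $u\geq\Omega$, and otherwise is treated in the same way at $\Omega$.

Finally, Lemma~\ref{lem:basic}.\ref{b:red} and induction on $a$ turn $\vdash^a_{\pi+i+1}$ into $\vdash^{\omega^a}_{\pi+i}$. Apply this $m$ times.
\end{proof}

\begin{mlemma}\label{mlem}
Let $\rho$ have level $k$, and let $\cH^\rho_\gamma,\Theta\vdash^h_\rho\Gamma_0$ with $\Gamma_0\subseteq\Pi_2(\rho)$. Put $g=\omega^{\rho+h+1}$. Assume that $\gamma+g<\Lambda$ and
\[
\Theta\cup\{e\}<\rho,\qquad\{e,\rho,\gamma\}\subseteq\cH^\rho_\gamma(\Theta),\qquad\cB_{>e}(\Theta)\leq\gamma.
\]
Then there are $\kappa_0$ and $h'\leq g$ such that
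\[
e<\kappa_0<\rho,\qquad\kappa_0\in\cH^{\kappa_0}_{\gamma+g}(\Theta),\qquad\cH^{\kappa_0}_{\gamma+g},\Theta\vdash^{h'}_{\kappa_0}\Gamma_0^{\kappa_0}.
\]
If $k=N$, then $\kappa_0$ has level $N-1$. If $2<k<N$, then $h'<\rho$.
\end{mlemma}

The proof is in the next section. We first derive Theorem~\ref{th:main} from it.

\begin{lemma}\label{lem:elim}
Let $\cH^c_\gamma,\Theta\vdash^a_c\Gamma$ with $a<\pi$ and $e\leq c<\pi$. Assume
\begin{equation}\label{eq:fit}
\{e,c,\gamma\}\subseteq\cH^c_\gamma(\Theta),\qquad\Theta\cup\sk(\Gamma)<e^+,\qquad\cB_{>e}(\Theta)\leq\gamma.
\end{equation}
Then $\cH^e_{\gamma+f},\Theta\vdash^f_e\Gamma$, where $f=\varphi(c+1)a$.
\end{lemma}
\begin{proof}
We use main induction on $c$ and subsidiary induction on $a$. Note that $c<f<\pi$, and that $f$ is closed under $+$ and under $\varphi(c'+1)$ for $c'<c$. Since $\Lambda$ is additively principal and above $\pi$, all operator indices below stay under $\Lambda$. Put $f_0=\varphi(c+1)a_0<f$.

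{\bf Case 1.} The last inference is $(\bigvee)$, $(\bigwedge)$, a cut of rank below $e$, or a reflection at some $\rho\leq e$. The new sentences are $e^+$-small. A new parameter lies below $|A|$ or $\rho$, which is in $\cH^c_\gamma(\Theta)|e^+$. By Lemma~\ref{lem:hull}.\ref{h:B} the premises satisfy (\ref{eq:fit}). Apply SIH and repeat the inference.

{\bf Case 2.} The last inference is a cut of rank $r$ with $e\leq r<c$. The premises satisfy (\ref{eq:fit}) with $r$ in place of $e$. By SIH and Lemma~\ref{lem:basic}.\ref{b:red},
\[
\cH^r_{\gamma+f_0},\Theta\vdash^{f_0+f_0}_r\Gamma.
\]
MIH gives $\cH^e_{\gamma+f_0+f_1},\Theta\vdash^{f_1}_e\Gamma$ with $f_1=\varphi(r+1)(f_0+f_0)$, and $f_0+f_1<f$.

{\bf Case 3.} The last inference is a reflection at $\rho$ with $e<\rho\leq c$. As in Case 1, the premises satisfy (\ref{eq:fit}) with $\rho$ in place of $e$. SIH and the same reflection give
\[
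\cH^\rho_{\gamma+f_0},\Theta\vdash^{f_0+1}_\rho\Gamma.
\]
Since $\Theta\cup\sk(\Gamma)<e^+\leq\rho$, the Main Lemma applies and leaves $\Gamma$ unchanged. It yields $\cH^\kappa_{\gamma+f_0+g},\Theta\vdash^g_\kappa\Gamma$, where $g=\omega^{\rho+f_0+2}<f$, and $\kappa$ lies in this hull with $e<\kappa<\rho$. MIH gives $\cH^e_{\gamma+f_0+g+f_1},\Theta\vdash^{f_1}_e\Gamma$ with $f_1=\varphi(\kappa+1)g$, and $f_0+g+f_1<f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\TN\vdash A^\Omega$ and $\delta\in\Od|\Omega$. Take $a$ from Lemma~\ref{lem:embed}. Choose $n\geq1$ such that $\omega_n$ exceeds $a$ and every $\cB_\mu(\delta)$. Put $\Lambda=\omega_{n+2}$, $\gamma_0=\omega_n$ and $\Theta=\{\delta\}$. Then $\cH^\pi_{\gamma_0},\Theta\vdash^a_\pi A^\Omega$.

Apply the Main Lemma twice with $e=\Omega$: first at $\pi$, and then at the resulting diagram, whose level $N-1$ lies strictly between $2$ and $N$. The two values of $g$ are below $\omega_{n+1}$ and $\omega_{n+2}$. We obtain $\cH^c_{\gamma_1},\Theta\vdash^{a_1}_cA^\Omega$ with $a_1<\pi$ and $\Omega<c<\pi$, where $c$ and $\gamma_1$ lie in the hull.

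Lemma~\ref{lem:elim} with $e=\Omega$ gives $\cH^\Omega_{\gamma_2},\Theta\vdash^{a_2}_\Omega A^\Omega$ with $a_2<\pi$. Now apply the Main Lemma at $\Omega$ with $e=\delta$. It gives a derivation of $A^\alpha$ of cut rank $\alpha$, for some $\alpha$ with $\delta<\alpha<\Omega$. By Lemma~\ref{lem:basic}.\ref{b:true}, $A^\alpha$ is true. As $O|\Omega$ is an initial segment of $\Od$, the diagram $\alpha$ denotes the same ordinal in both.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:proof}

We keep the assumptions of Main Lemma~\ref{mlem}. Put
\[
\cH=\cH^\rho_\gamma,\qquad\hat a=\gamma+\omega^{\rho+a},\qquad\beta_0=\max(\Theta\cup\{e\})+1<\rho.
\]
Replacing every $\nu_i$ by $0$ in a $k$-name for $\rho$ gives again a $k$-name. Fix one such name $\bt_0$; every diagram bounds it. Define $\lambda$, new heights $\bar a$ and a sequence $\bs$ as follows.
\[
\begin{array}{l|lll}
&\lambda&\bar a&\bs\\ \hline
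k=2&\rho&\omega^{\rho+a}&\bt_0\\
2<k<N&d^{\bt_0}_\rho(\gamma+\beta_0)&d_{\lambda^+}\hat a&(\bar h,\lambda)*\bt_0\\
k=N&\pi&\omega^{\pi+a}&(\bar h,\lambda)*\bt_0
\end{array}
\]
Put $\kappa_0=d^\bs_\lambda(\hat h+\beta_0)$ and $\cH'=\cH^{\kappa_0}_{\gamma+g}$, and let
\[
X_a=\begin{cases}\{\kappa\in O\cap\cD_\rho:b(\kappa)\geq\hat a\}&\text{if }k=2,\\
\{\kappa\in O:rg_{k-1}(\kappa)=\lambda,\ st_{k-1}(\kappa)\geq\bar a\}&\text{if }k>2.\end{cases}
\]
Every $\kappa\in X_a$ satisfies $\kappa\prec\lambda\preceq\rho$; for $k>2$ this follows from Lemma~\ref{lem:stack}.\ref{s:nest}. For $k>2$ we also have
\begin{equation}\label{eq:anchor}
k-1\notin In(\lambda),\qquad pd_k(\lambda)=\rho.
\end{equation}
Call a pair $(\Xi,a)$ \emph{relevant} if $\Theta\subseteq\Xi<\lambda$, $a\leq h$ and $a\in\cH(\Xi)$.

\begin{claim}\label{cl:data}
\begin{enumerate}
\item\label{c:bar} $\lambda$ is a diagram above $\beta_0$. For relevant $(\Xi,a)$, $\bar a$ is an additive principal diagram, $\lambda\leq\bar a$, and $\{\lambda,\bar a\}\subseteq\cH^\lambda_{\hat h}(\Xi)$. The map $a\mapsto\bar a$ is strictly increasing on the second components of relevant pairs, so the classes $X_a$ decrease.
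\item\label{c:kappa} $\beta_0<\kappa_0\in X_h\cap\cH'(\Theta)$.
\end{enumerate}
\end{claim}
\begin{proof}
\ref{c:bar}. This is clear unless $2<k<N$. In that case Lemma~\ref{lem:exist} shows that $\lambda$ is a diagram above $\beta_0$ with $\con(\lambda)\subseteq\cH(\Theta)$. So $\lambda\in\cH^\lambda_{\gamma+\beta_0}(\Theta)$ by Lemma~\ref{lem:hull}.\ref{h:d}. Since $e<\lambda$, Lemma~\ref{lem:hull}.\ref{h:B} gives $\cB_{>\lambda}(\Xi\cup\{\lambda\})\leq\gamma+\beta_0$. As $\hat a\in\cH(\Xi)$, we get
\[
\cB_{>\lambda}(\{\lambda^+,\hat a\})\leq\gamma+\beta_0<\hat a.
\]
Now apply Lemma~\ref{lem:mono} with $\sigma=\lambda^+$, and Lemma~\ref{lem:hull}.\ref{h:d}.

\ref{c:kappa}. If $k=2$, then $\bs$ is a name for $\lambda$. If $k>2$, it is a fresh sequence for $\lambda$ by (\ref{eq:anchor}). It is bounded by $\beta_0$, because part \ref{c:bar} gives $K_\mu\bar h\subseteq K_\mu\Theta<\beta_0$ for $\mu\leq\lambda$. If $k=N$, then $\bar h\leq\hat h$. So Lemma~\ref{lem:exist} applies with $\sigma=\lambda$, $\alpha=\hat h$ and $\beta=\beta_0$. Lemma~\ref{lem:hull}.\ref{h:d} then gives $\kappa_0\in\cH'(\Theta)$.
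\end{proof}

\begin{claim}\label{cl:lower}
Let $(\Xi,a)$ be relevant, $\Xi<\kappa\in X_a$, and $\cH,\Xi\vdash^a_\rho\Gamma$ with $\Gamma\subseteq\Pi_k(\rho)$. Let $m$ be the number of members of $\Gamma$ outside $\Sigma_{k-1}(\rho)$. Then
\[
\cH',\Xi\cup\{\kappa\}\vdash^{\bar a+m}_\kappa\Gamma^\kappa.
\]
\end{claim}

The Main Lemma follows by taking $\Xi=\Theta$, $a=h$, $\kappa=\kappa_0$ and $\Gamma=\Gamma_0$, and dropping the parameter $\kappa_0$. The height $h'=\bar h+m$ is below $g$. If $2<k<N$, then $h'<\lambda^+\leq\rho$. If $k=N$, then $st_{N-1}(\kappa_0)=\bar h>0$, so the pair $(0,\pi)$ forms an $(N-1)$-name for $\kappa_0$.

\begin{proof}[Proof of Claim \ref{cl:lower}]
We use main induction on $a$ and subsidiary induction on $m$. By Lemma~\ref{lem:hull}.\ref{h:bd},
\begin{equation}\label{eq:gap}
\cH(\Xi)|\rho<\kappa.
\end{equation}

If $m>0$, pick $A\in\Gamma$ outside $\Sigma_{k-1}(\rho)$. It has the form $\forall x<\rho\,B(x)$, with instances in $\Sigma_{k-1}(\rho)$. For each $\iota<\kappa$, replace $A$ by $B(\iota)$ using Lemma~\ref{lem:basic}.\ref{b:inv}, and apply SIH with $\Xi\cup\{\iota\}$. An inference $(\bigwedge)$ gives the claim.

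So let $\Gamma\subseteq\Sigma_{k-1}(\rho)$, and consider the last inference. We use only premises whose new parameter, if any, is below $\kappa$. Such a premise, of height $a'$, gives a relevant pair. By Claim~\ref{cl:data}.\ref{c:bar}, $\kappa\in X_{a'}$ and $\overline{a'}+\omega\leq\bar a$.

\medskip\noindent
{\bf M1.} The inference is $(\bigvee)$ or $(\bigwedge)$, with principal formula $A$. Its components lie in $\Sigma_{k-1}(\rho)$. If $A$ is $\rho$-small, then $|A|<\kappa$ by (\ref{eq:gap}). Otherwise $|A^\kappa|=\kappa$; the witness of a $(\bigvee)$ is below $\kappa$ by (\ref{eq:gap}), and in a $(\bigwedge)$ we keep the premises with $\iota<\kappa$. Apply MIH and infer $A^\kappa$.

\medskip\noindent
{\bf M2.} The inference is a cut, or a reflection at some $\sigma<\rho$. The new sentences are $\rho$-small. The rank of the cut, or $\sigma$, is below $\kappa$ by (\ref{eq:gap}). Apply MIH and repeat the inference.

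\medskip\noindent
{\bf M3.} The inference is a $j$-reflection at $\rho$ with $j<k$, given by $\bt,\Delta,\beta$. Then $2<k<N$, since $\pi$ has only its $N$-name. We have $\kappa\prec_{k-1}\lambda\prec_k\rho$, so Lemma~\ref{lem:stack}.\ref{s:keep} gives $S_j(\rho)\subseteq S_j(\lambda)$. Also $S_j(\lambda)\subseteq S_j(\kappa)$. For $j<k-1$ this follows from the same lemma, and for $j=k-1$ from $rg_j(\kappa)=\lambda$. Hence $\bt$ is a $j$-name for $\kappa$.

By (\ref{eq:gap}), $\beta<\kappa$. Apply MIH to the left premises, and to the right premises with $\tau<\kappa$. The resulting heights are at most $\bar a_0+1$. A $j$-reflection at $\kappa$ with $\bt,\Delta^\kappa,\beta$ gives $\Gamma^\kappa$.

\medskip\noindent
{\bf M4.} The inference is a $k$-reflection at $\rho$, given by $\bt,\Delta,\beta$. Put
\[
\beta'=\max\bigl(\Xi\cup\{\beta\}\cup\sk(\Gamma)|\rho\bigr)+1.
\]
Then $\beta'\in\cH(\Xi)$ and $\beta'<\kappa$. Let $\tau\in X_{a_0}\cap M(\bt)$ with $\beta'<\tau<\kappa$. Apply MIH to the left premises with $\tau$ in the role of $\kappa$, and to the right premise for $\tau$ with $\kappa$ itself:
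\begin{gather*}
\cH',\Xi\cup\{\tau\}\vdash^{\bar a_0+1}_\tau\Gamma^\tau,A^\tau\quad(A\in\Delta),\\
\cH',\Xi\cup\{\tau,\kappa\}\vdash^{\bar a_0}_\kappa\Gamma^\kappa,\neg\Delta^\tau.
\end{gather*}
The sentences $A^\tau$ are $\kappa$-small. Cutting them, we get a finite $p$, independent of $\tau$, with
\begin{equation}\label{eq:key}
\cH',\Xi\cup\{\tau,\kappa\}\vdash^{\bar a_0+p}_\kappa\Gamma^\kappa,\Gamma^\tau.
\end{equation}

\medskip\noindent
{\bf M4.1.} $k>2$. Put $\bt'=(\bar a_0,\lambda)*\bt$. This is a $(k-1)$-name for $\kappa$: (N1) holds by (\ref{eq:anchor}), and (N2) holds because $rg_{k-1}(\kappa)=\lambda$ and $\bar a_0<\bar a\leq st_{k-1}(\kappa)$. By Claim~\ref{cl:data}.\ref{c:bar}, $\nu(\bt')\subseteq\cH'(\Xi)$, and $K_\mu\bar a_0\subseteq K_\mu\Xi<\beta'$ for $\mu\leq\lambda$. So $\beta'$ bounds $\bt'$. Moreover $M(\bt')\subseteq X_{a_0}\cap M(\bt)$.

Apply a $(k-1)$-reflection at $\kappa$ with $\bt'$, $\beta'$ and the set $\neg\Gamma^\kappa\subseteq\Pi_{k-1}(\kappa)$. Its right premises are (\ref{eq:key}). Its left premises $\Gamma^\kappa,\neg C^\kappa$, for $C\in\Gamma$, are tautologies of height below $\lambda\leq\bar a_0$. Its conclusion is $\Gamma^\kappa$, with height $\bar a$.

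\medskip\noindent
{\bf M4.2.} $k=2$. Since $\Xi<\rho\in\cH(\Theta)$, Lemma~\ref{lem:hull}.\ref{h:B} gives $\cB_{>\rho}(\Xi)\leq\gamma$. So Lemma~\ref{lem:exist} applies to
\[
\tau=d^\bt_\rho(\hat a_0+\beta').
\]
It gives $\beta'<\tau\in X_{a_0}\cap M(\bt)$ and $\con(\tau)\subseteq\cH^\rho_{\hat a_0}(\Xi)$. Hence
\[
K_\rho\con(\tau)\subseteq K_\rho\Xi<\kappa,\qquad b(\tau)=\hat a_0+\beta'<\hat a\leq b(\kappa).
\]
By (O4), $\tau<\kappa$, so (\ref{eq:key}) holds for this $\tau$. Also $\tau\in\cH'(\Xi)$ by Lemma~\ref{lem:hull}.\ref{h:d}, so the parameter $\tau$ can be dropped.

Each $C\in\Gamma$ is $\rho$-small or has the form $\exists x<\rho\,B(x)$ with $\rho$-small instances. In either case $\neg C^\tau,C^\kappa$ is derivable without cuts, with height below $\rho\leq\bar a_0$. In the first case it is a tautology. In the second it follows from $\neg B(\iota),B(\iota)$, for $\iota<\tau$, by $(\bigvee)$ and $(\bigwedge)$. Finitely many cuts on the $\kappa$-small sentences $C^\tau$ remove $\Gamma^\tau$ from (\ref{eq:key}). This gives $\Gamma^\kappa$ with height $\bar a$.

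\medskip
Since $k$ is the level of $\rho$, there are no other cases. This proves Claim~\ref{cl:lower}, and with it Main Lemma~\ref{mlem}.
\end{proof}

\end{document}
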